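\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Mye}{\mathrm{Myerson}}
\newcommand{\FPA}{\mathrm{FPA}}
\newcommand{\Rev}{\mathrm{Rev}}

\title{\bfseries ePBS without a Last Round: Optimal Revenue without Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under enshrined proposer-builder separation (ePBS), an Ethereum proposer receives signed bids directly and cannot commit to when she will stop or what she will disclose. Two-stage analyses suggest that this costs her revenue and favors proposers who can commit. We study the auction in which she can always wait one more round, at a small loss of reliability. For two or more builders with i.i.d.\ values, we determine the limit of the set of equilibrium interim allocations as the loss per round vanishes. It contains every symmetric interim allocation that a seller with full commitment can implement, and nothing else. In particular, an uncommitted proposer can approach Myerson's optimal revenue. Other equilibria pay her nothing or destroy almost all surplus. In these equilibria no builder ever bids above his value, on or off the path. The reserve price is enforced by the proposer's own temptation to shop bids around, and this requires competition: with one builder, every equilibrium has zero revenue.

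We also solve the two-stage design problem for a Trusted Execution Environment (TEE), for regular i.i.d.\ values, any number of builders, and any latency profile. If the second stage has reliability $k$, the optimal revenue is $k\,\FPA+(1-k)\,\Mye$, where $\FPA$ is the first-price revenue.
\end{abstract}

\noindent\textbf{Keywords:} blockchain; auction design; limited commitment; ratchet effect; folk theorem

\noindent\textbf{JEL Classification:} C78; D44; D47; D82

\section{Introduction}

Under ePBS, builders send signed pay-as-bid offers straight to the block proposer \cite{eip}. She may accept the best offer at once. She may also show it to other builders and wait for a better one, at some risk of missing her slot.

Liu, Zhang, Cong, Li, and Wang \cite{source} identify a \emph{ratchet effect} in a two-stage model of this market: builders who expect their bids to be shopped around conceal their values. For two builders and full disclosure, they construct equilibria in which revenue and efficiency fall. They argue that proposers who can commit, such as large staking pools, have an advantage over solo proposers, and they propose a TEE to narrow the gap. They leave open the equilibrium analysis with more builders and selective disclosure, and the optimal TEE policy beyond small grids.

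A two-stage model contains a commitment of its own, since second-stage bids cannot be shopped around. We remove it. \emph{What outcomes can arise when the proposer can commit to nothing, not even to a last round, and how much is commitment then worth?}

\medskip\noindent\textbf{Block Building Model.}
Builders make irrevocable bids in rounds. After each round the proposer either accepts a highest bid or continues, forwarding any selection of that round's bids to any builder. Each round multiplies the probability that the block becomes canonical by $\delta<1$. The proposer makes no offers and has no reputation.

\medskip\noindent\textbf{Equilibrium Analysis.}
Our main result is a folk theorem (Theorem~\ref{thm:folk}). With at least two i.i.d.\ builders, as $\delta\to1$, the equilibrium interim allocations fill out exactly the set available under full commitment. The best equilibrium revenue therefore converges to that of Myerson's optimal auction \cite{myerson}, including its reserve price and ironing. For regular densities bounded away from zero, the shortfall is $O(1-\delta)$. At the other extreme, revenue can be zero and almost all surplus can be lost to delay.

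\medskip\noindent\textbf{The Ratchet as a Reserve Price.}
A reserve price requires the proposer to refuse a positive offer when nothing better is on the table. With one builder, no belief makes this refusal credible. An offer just below the highest price she can hope for is better than waiting, so the price unravels to zero (Proposition~\ref{prop:cap}).

A rival stops the unraveling. After a low offer, the proposer believes that its sender has a high value and will raise it to a price $J$. If he offers just under $J$, she shows the offer to a rival who may be able to bid a little more. The sender would rather match that bid than risk losing. She thus strictly prefers to reject every offer below $J$. The rival is called on only after such a near miss. While the offer stays low he reveals essentially nothing, so the threat does not decay with time.

\medskip\noindent\textbf{Commitment Advantage.}
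Without a last round, commitment adds almost nothing to the best equilibrium. Its value lies in removing bad ones. With a last round, we solve the TEE problem of \cite{source} in closed form for regular i.i.d.\ values (Theorem~\ref{thm:tee}). The optimal policy is a single stopping threshold with no disclosure.

\medskip\noindent\textbf{Scope.}
The folk theorem assumes an open horizon, builders who can all respond within a round, and bids that can carry a non-binding report. It uses optimistic beliefs after a deviation, and we do not claim that these survive forward-induction refinements. For asymmetric or correlated values we obtain only a partial result, with two builders (Proposition~\ref{prop:rate}).

\medskip\noindent\textbf{Literature Review.}
From \cite{source} we take the strategic setting and two ideas: low types can be pooled and served late, and a deviator can be treated as the highest type. Their equilibria with an interior cutoff are supported off path by bids above value, which we rule out. Mazorra, Pan, and Schlegel \cite{mazorra} study when a proposer leaks sealed bids to fast builders and show that she benefits from committing not to.

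The closest model outside blockchains is that of McAdams and Schwarz \cite{mcadams}, whose seller cannot commit to stop soliciting offers. They study the resulting bargaining costs, and they obtain a reserve price through reputation in a repeated version of their game. Much of the literature on auctions without commitment points toward efficient auctions. Vartiainen \cite{vartiainen} obtains the English auction. Liu, Mierendorff, Shi, and Zhong \cite{lmsz} show that a seller who can post a new reserve each period earns only the efficient-auction revenue in the frequent-offer limit, once there are enough buyers. Skreta \cite{skreta} and Yan \cite{yan} find losses from limited commitment over a finite horizon. Our proposer has less power than these sellers, and this helps her: she cannot post a lower price, so she cannot be tempted to.

Ausubel and Deneckere \cite{ad} prove a folk theorem for a seller who makes the offers. When a single informed buyer makes them, the seller's position unravels as in Diamond \cite{diamond}; see \cite{acd}. Abreu and Manea \cite{abreu} show, in complete-information bargaining, that a second buyer can support prices above the seller's outside option. Our proofs also use Vickrey's \cite{vickrey} mixing by a bidder of known value, tie-breaking by messages \cite{jssz}, and the extreme-point view of interim allocations \cite{border,kms}.

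\medskip\noindent\textbf{Roadmap.}
Section~\ref{sec:inst} relates the model to the protocol, and Section~\ref{sec:game} defines the game. Section~\ref{sec:eq} characterizes equilibrium outcomes. Section~\ref{sec:commit} measures the commitment advantage, and Section~\ref{sec:concl} concludes. Full proofs are in the appendices.

\section{Institutional Details: Rounds and Reliability}\label{sec:inst}

\noindent\textbf{Rounds.}
A round is one network round trip between the proposer and the builders. In the terminology of \cite{source}, all our builders are fast. Bids are signed, so the proposer can forward or hide them but cannot forge them. As in the TEE game of \cite{source}, a bid may carry a report in its auxiliary data.

\medskip\noindent\textbf{Reliability.}
A later block is less likely to collect enough attestations. We idealize this risk as a constant hazard $\lambda$. If a round lasts $\Delta$, then $\delta=e^{-\lambda\Delta}$, so $\delta\to1$ is the low-latency limit. Measured reliability curves are not exponential. The feature we retain is that the proposer can always try one more round.

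\section{Block-Building Game}\label{sec:game}

\begin{assumption}[IID values]\label{ass}
There are $n\ge2$ builders. Their private values are drawn independently from a strictly increasing distribution $F$ on $[0,1]$ with density $f\le\bar f<\infty$.
\end{assumption}

\noindent\textbf{Open-Horizon ePBS Game.}
Fix $\delta\in(0,1)$ and write $\eps=1-\delta$. Round $t=0,1,2,\dots$ proceeds as follows.
\begin{enumerate}[\bfseries (i)]
\item Simultaneously, each builder signs a \emph{submission} consisting of a bid in $[0,1]$ and a payoff-irrelevant report in $[0,1]$. His \emph{standing bid} is the highest bid he has made so far.
\item The proposer sees all submissions and either stops or continues. If she stops, she chooses a builder $i$ whose standing bid $b$ is highest. She receives $\delta^tb$, builder $i$ receives $\delta^t(v_i-b)$, and the others receive zero.
\item If she continues, she forwards to each builder any subset of the round-$t$ submissions. A builder observes only that play continues and what is forwarded to him.
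\end{enumerate}
If she never stops, all payoffs are zero.

\begin{definition}[Equilibrium]\label{def:eq}
An equilibrium is a profile of strategies and beliefs with the following properties.
\begin{enumerate}[(i)]
\item \textbf{Sequential rationality.} The proposer acts optimally at every information set. Each builder acts optimally at every information set at which his standing bid is at most his value. All deviations are allowed, including bids above value.
\item \textbf{No overbidding.} No strategy ever raises a standing bid above the builder's value, and no belief gives weight to a builder having done so.
\item \textbf{Consistent beliefs.} Beliefs stay in the support of the prior and follow Bayes' rule wherever possible. As long as all submissions have been forwarded, beliefs are common and independent across builders, and the belief about a builder changes only with his own submissions \cite{ft}. A builder who is unexpectedly denied a submission may hold any conjecture about it that respects (ii).
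\end{enumerate}
\end{definition}

Let $\tau$ be the stopping round. The \emph{interim allocation} of an equilibrium is
\[
Q(v)=\frac1n\sum_i\E\bigl[\delta^\tau\mathbf 1\{i\text{ wins}\}\mid v_i=v\bigr].
\]
Any type can imitate any other, and type $0$ earns zero. By the envelope theorem, the average payoff of type $v$ is $\int_0^vQ$, and revenue is
\begin{equation}\label{eq:rev}
\Rev(Q)=n\int_0^1\Bigl(vQ(v)-\int_0^vQ(z)\,dz\Bigr)dF(v).
\end{equation}
We write $\Mye$ for the highest revenue of any incentive-compatible, individually rational mechanism. We write $\FPA$ for the revenue of the first-price auction without a reserve. We call $F$ \emph{regular} if $f>0$ on $(0,1)$ and $\varphi(v)=v-(1-F(v))/f(v)$ is increasing.

\section{Equilibrium Analysis}\label{sec:eq}

We first construct a family of equilibria for fixed $\delta$. We then show that, in the limit, this family spans all implementable outcomes.

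\subsection{Ladder Equilibria}

\begin{definition}[Ladder]\label{def:ladder}
A ladder consists of cutoffs $0=a_0<\dots<a_L=1$ and an integer delay $T\ge1$. Cell $C_\ell=[a_{\ell-1},a_\ell)$ has width $w_\ell$ and probability $\mu_\ell$, and $C_L$ includes $1$. Put $\kappa_1=\delta^{T-1}$ and $\kappa_\ell=1$ for $\ell\ge2$. If the highest cell containing a rival of builder $i$ is $C_h$, and it contains $s$ rivals, put
\[
\theta_i=a_h-\frac{\kappa_hw_h}{s+1}.
\]
In the \emph{ladder outcome}, the winner is drawn uniformly from the builders in the highest occupied cell $C_\ell$. Winner $i$ pays $a_{\ell-1}$ if he shares that cell and $\theta_i$ if he is alone in it. The sale occurs in round $T$ if $\ell=1$, and in round $1$ otherwise.
\end{definition}

This is a second-price auction on a grid, with Myerson's payments for pooled types. When $T$ is large, the bottom cell is almost excluded and $a_1$ acts as a reserve price.

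\begin{definition}[Sustainable ladder]\label{def:sus}
A ladder is sustainable if there is $\eta\ge4\eps$ such that, with $p_\ell=a_\ell-\eta$, $J_\ell=p_\ell/\delta$, and $m_\ell=p_\ell/\delta^2$,
\begin{align}
2n\eta&\le\kappa_\ell w_\ell&&\text{for all }\ell,\tag{S1}\\
2\eps\mu_\ell&\le(1-p_\ell)\bigl[F(\min\{a_\ell,\delta\})-F(m_\ell)\bigr]&&\text{for all }\ell,\tag{S2}\\
2n\bar f\eta&\le\mu_L.\tag{S3}
\end{align}
\end{definition}

The number $p_\ell$ will be the lowest price at which a deviator can buy when his best rival is in $C_\ell$. Condition (S1) puts it above the ladder price. Condition (S2) makes that rival likely enough to be able to bid $m_\ell$. Condition (S3) makes values above $\delta$ rare within the top cell.

\begin{theorem}[Ladder equilibria]\label{thm:ladder}
Under Assumption~\ref{ass}, the outcome of every sustainable ladder is an equilibrium outcome.
\end{theorem}

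\begin{proof}[Proof Sketch]
Builders report their cells in round $0$, and those in the highest cell then bid the ladder price. Truthful reporting is optimal against every profile of rival reports, provided that no builder can buy below $\theta_i+\eps$ by making an unexpected bid.

A builder who makes an unexpected bid is believed to have value $1$. Let his best rival be in $C_h$. If his bid is below $p_h$, he is expected to raise it to $J_h$. If it lies in $[p_h,J_h)$, the rivals who can afford $m_h$ bid $m_h$, and (S2) makes him willing to match. In both cases the proposer strictly prefers to wait. A rival who interferes is also believed to have value $1$, and the two are then expected to bid the price up to $1$. This threat cannot deter values above $\delta$, so those types compete in a separate one-round auction. Finally, a builder who is denied a submission assumes the worst and stops bidding, so selective disclosure does not help the proposer. Appendix~\ref{app:ladder} gives the full proof.
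\end{proof}

\subsection{The Set of Equilibrium Outcomes}

Let $\mathcal Q$ be the set of nondecreasing functions $Q:[0,1]\to[0,1]$ such that
\begin{equation}\label{eq:border}
n\int_a^1Q\,dF\le1-F(a)^n\qquad\text{for all }a\in[0,1].
\end{equation}
The builder-averaged interim allocation of every incentive-compatible mechanism lies in $\mathcal Q$. Monotonicity follows from incentive compatibility. Inequality \eqref{eq:border} says that a value of at least $a$ can win only if one is present.

\begin{theorem}[Folk theorem for ePBS]\label{thm:folk}
Under Assumption~\ref{ass}:
\begin{enumerate}[(i)]
\item For every $\delta$, the interim allocation of every equilibrium lies in $\mathcal Q$.
\item For every $Q\in\mathcal Q$ and $\alpha>0$, there is $\bar\delta<1$ with the following property. For all $\delta\in(\bar\delta,1)$, some equilibrium, with a public lottery before round $0$, has an interim allocation within $\alpha$ of $Q$ in $L^1[0,1]$.
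\end{enumerate}
\end{theorem}

\begin{proof}[Proof Sketch]
Average $Q$ over a fine grid. The resulting step function lies in a polytope whose vertices are ladder allocations, with the bottom cell either served or excluded. Each vertex is approximated by sustainable ladders as $\delta\to1$, and the public lottery mixes them. See Appendix~\ref{app:folk}.
\end{proof}

\begin{corollary}[Best and worst equilibria]\label{cor}
Under Assumption~\ref{ass}, and without any public lottery:
\begin{enumerate}[(i)]
\item the supremum of equilibrium revenue converges to $\Mye$ as $\delta\to1$;
\item for all $\delta$ close to $1$, some equilibrium has zero revenue;
\item the infimum of equilibrium total surplus converges to zero as $\delta\to1$.
\end{enumerate}
\end{corollary}

The same off-path behavior supports all three extremes. It lets the proposer hold out for a reserve price. It also deters a builder from outbidding a collusive price or from ending a wasteful delay.

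The next result gives a rate. Let $v_{(1)}\ge v_{(2)}$ be the two highest values.

\begin{proposition}[Linear rate]\label{prop:rate}
Under Assumption~\ref{ass}, suppose that $f\ge\underline f>0$, and fix $r\in(0,1)$. There is a constant $K$ such that, for all $\delta$ close to $1$, some equilibrium has the following property. Whenever $v_{(1)}\ge r$, the block is sold in round $1$ at a price of at least
\[
\max\{r,v_{(2)}\}-K(1-\delta).
\]
If $F$ is regular, a suitable $r$ gives revenue $\Mye-O(1-\delta)$.

With two builders, the price bound also holds for every continuous positive joint density on $[0,1]^2$, with beliefs obtained by conditioning that density.
\end{proposition}

\subsection{The Role of Competition}

Optimistic beliefs alone cannot produce these results. For the next statement we drop Assumption~\ref{ass}.

\begin{proposition}[Price cap]\label{prop:cap}
Suppose that builder $1$'s value lies in $[0,1]$ and every other builder's value lies in $[0,c]$, where $0\le c<1$. For every $\delta<1$ and in every equilibrium, the price is at most $c$. With a single builder, revenue is zero.
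\end{proposition}

Rivals thus matter through the values they might have, even when they do not bid. The cap also shows that Corollary~\ref{cor}(i) cannot extend to all asymmetric priors. If $v_1$ is uniform on $[0,1]$ and $c<1/4$, a committed seller earns at least $1/4$ and an uncommitted one earns at most $c$.

\section{Commitment Advantage}\label{sec:commit}

Throughout this section $F$ is regular, and $r=\inf\{v:\varphi(v)\ge0\}$ is the optimal reserve price.

\subsection{Commitment without a last round}

Suppose that a TEE stops in round $0$ if some bid is at least $r$, and otherwise never stops. This is a first-price auction with reserve $r$, and its symmetric equilibrium earns $\Mye$. Under the hypotheses of Proposition~\ref{prop:rate}, the gain over the best uncommitted equilibrium is only $O(1-\delta)$.

The gain in the worst case is much larger. Under this policy, a builder with value above $r$ earns a positive payoff by bidding $r$ and nothing by bidding less. Every equilibrium therefore earns at least $r(1-F(r)^n)$, whereas Corollary~\ref{cor}(ii) gives zero without commitment.

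\subsection{Optimal TEE design with a last round}

Now consider the two-stage game of \cite{source}. The proposer selects the highest bid either at stage $1$, with reliability $1$, or at stage $2$, with reliability $k\in[0,1]$. Stage-$2$ bids cannot be lower than stage-$1$ bids. Fast builders see the proposer's messages before rebidding, and slow builders do not. A TEE commits her to a stopping and messaging policy that may depend on bids and reports. The design problem is to maximize revenue over policies and their perfect Bayesian equilibria. In \cite{source} it is written as a nonconvex program for two builders and evaluated numerically.

\begin{theorem}[Optimal two-stage TEE]\label{thm:tee}
Under Assumption~\ref{ass} with $F$ regular, for every $n\ge2$ and every latency profile, the optimal revenue is
\[
k\,\FPA+(1-k)\,\Mye.
\]
It is attained by disclosing nothing and stopping at stage $1$ exactly when the highest bid is at least
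\[
\rho=r-\frac{k}{F(r)^{n-1}}\int_0^rF(z)^{n-1}dz.
\]
\end{theorem}

\begin{proof}[Proof Sketch]
The last round forces a sale with weight at least $k$, so only a fraction $1-k$ of the block can be withheld. Myerson's virtual-value identity then gives the upper bound. Under the threshold policy, values above $r$ bid at stage $1$ and the rest wait for stage $2$, which attains the bound. See Appendix~\ref{app:tee}.
\end{proof}

For two uniform builders the optimum is $1/3+(1-k)/12$, a gain of $25(1-k)$ percent over the first-price auction. The gain of about $25$ percent reported in \cite{source} for five-point grids therefore does not persist in the continuous model when delay is cheap. For two builders, the bids used in our proof are the uni-pooling bids of \cite{source} with cutoff $r$.

\section{Conclusion and Future Work}\label{sec:concl}

When rounds are frequent and no round is last, lack of commitment does not restrict the symmetric outcomes of an ePBS auction among i.i.d.\ builders. A solo proposer can earn almost the optimal revenue, or nothing, depending on what builders expect. A commitment device is valuable here mainly because it rules out the bad outcomes.

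Three questions remain open. The first is the limit set for asymmetric builders, which Proposition~\ref{prop:cap} shows can be smaller. The second is how much of the folk theorem survives with slow builders or with a reliability curve that reaches zero. The third is which equilibria are selected by stronger refinements or by learning.

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:ladder}}\label{app:ladder}

Fix a sustainable ladder. Condition (S1) gives $\eta\le1/4$, $a_{L-1}<\delta$, and $p_\ell>a_{\ell-1}$. Condition (S2) gives $m_\ell<\min\{a_\ell,\delta\}$. Also $m_\ell-p_\ell=m_\ell(1-\delta^2)\le2\eps$.

\subsection{The ceiling auction}

The proposer accepts any bid above $\delta$, because no later round is worth more than $\delta$ to her. Builders with values above $\delta$ therefore cannot be kept passive. The following auction lets them bid.

Let $\Phi$ be $F$ conditioned on $C_L$. Fix $1\le s\le n-1$ and put $G=\Phi^s$. By (S3), the density of $G$ is at most $1/(2\eta)$. Since $\eta\ge4\eps$ and $1-m_L\ge\eta-2\eps\ge2\eps$,
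\begin{equation}\label{eq:top}
1-G(\delta)\le\frac{\eps}{2\eta}\le\frac18,\qquad (1-m_L)G(\delta)\ge\eps .
\end{equation}
Moreover, $(1-v)G(v)$ is strictly decreasing on $[\delta,1]$, since its derivative is at most $-7/8+1/8$.

\begin{lemma}[Ceiling auction]\label{lem:ceiling}
Let $P\in[J_L,1]$ and $R=\max\{P,\delta\}$. Consider a one-shot first-price auction with $s$ rivals and one bidder of value $1$. The rivals have independent values drawn from $\Phi$, and each either stays out or bids at least $R$. The value-$1$ bidder either bids $P$ or bids at least $R$, and he wins all ties. This auction has an equilibrium in which:
\begin{enumerate}[(a)]
\item a rival enters exactly when $v\ge R$ and bids $\sigma(v)\in[R,v]$, and he would not gain from deviating even if he could win ties;
\item the value-$1$ bidder earns $u=(1-P)G(R)$, and he bids $P$ for sure if $P\le m_L$;
\item the expected highest bid is at most $P+(1-G(R))(1-P)$.
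\end{enumerate}
\end{lemma}

\begin{proof}
The case $P=1$ is trivial, so let $P<1$. On $[R,1]$ define
\[
\beta(v)=v-\frac{\int_R^v\Phi(z)^{s-1}dz}{\Phi(v)^{s-1}},\qquad
g(v)=(1-\beta(v))G(v)=\Phi(v)\Bigl[(1-v)\Phi(v)^{s-1}+\int_R^v\Phi(z)^{s-1}dz\Bigr].
\]
The bracket is positive and nondecreasing, so $g$ is continuous and strictly increasing. Also $g(R)=(1-R)G(R)\le u$. Let $v_0$ be the largest $v$ with $g(v)\le u$, and put
\[
\sigma(v)=\beta(v)\ \text{ on }[R,v_0],\qquad \sigma(v)=1-u/G(v)\ \text{ on }(v_0,1].
\]
Then $\sigma$ is continuous and nondecreasing, with $\sigma(R)=R$. It is strictly increasing except on $[R,v_0]$ when $s=1$. For $v>v_0$ we have $(1-v)G(v)<(1-R)G(R)\le u$, so $\sigma(v)<v$.

The value-$1$ bidder earns $u$ from $P$, at most $u$ from any bid of at least $R$, and exactly $u$ from $\sigma(v)$ for $v>v_0$. Let him mix over $P$ and these last bids, so that he bids at most $\sigma(v)$ with probability
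\[
H(v)=\exp\left(-\int_{\max\{v,v_0\}}^1\Bigl[\frac{s(1-\sigma(z))}{z-\sigma(z)}-(s-1)\Bigr]d\log\Phi(z)\right).
\]
The integrand is at least $1$, so $H$ is nondecreasing. The mass $H(v_0)$, which may be zero, is placed on $P$. If $P\le m_L$, then $g(1)\le\eps\le u$ by \eqref{eq:top}, so $v_0=1$ and he bids $P$ for sure. This proves (b).

A rival who bids $\sigma(z)$ with $z>R$ wins with probability $X(z)=H(z)\Phi(z)^{s-1}$. We claim that $X\,d\sigma=(z-\sigma)\,dX$. Below $v_0$, $H$ is constant and this is the usual equation for $\beta$. Above $v_0$,
\[
d\sigma=s(1-\sigma)\,d\log\Phi,\qquad d\log X=\frac{s(1-\sigma)}{z-\sigma}\,d\log\Phi .
\]
Thus the payoff $(v-\sigma(z))X(z)$ has differential $(v-z)\,dX(z)$. For $v\ge R$ it is maximized at $z=v$, where it is nonnegative. Bids above $\sigma(1)$ are worse than $\sigma(1)$. Winning ties at a given bid yields the limit of the payoffs from slightly higher bids, so it offers no gain. This proves (a).

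If $v_0=1$, the highest bid is $P$ unless a rival enters, which has probability $1-G(R)$. If $v_0<1$, every bid is at most $\sigma(1)=1-u=P+(1-G(R))(1-P)$. Both cases give (c).
\end{proof}

\subsection{Strategies and beliefs}

A submission is \emph{null} if it does not raise the sender's standing bid and its report is $0$. A builder becomes \emph{marked} when he sends a non-null submission that the rules below prescribe for no value in the support of the current belief about him. From then on he is believed to have value $1$. All other submissions are interpreted by Bayes' rule, except that a null submission of probability zero leaves the belief unchanged. A builder can always mark himself by sending an unprescribed report.

Let $Z$ be the highest standing bid. Among tied builders, the proposer prefers marked to unmarked ones, and later-marked to earlier-marked ones. She resolves remaining ties uniformly. Whenever she continues, she forwards everything to everyone.

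The following rules apply to builders who have seen all submissions and whose values lie in the support of current beliefs. Any submission not mentioned is null.

\medskip\noindent\textbf{No marked builder.}
In round $0$, each builder bids $0$ and reports the left endpoint of his cell. The reports determine the set $S$ of builders in the highest reported cell, the ladder price $p^*$, and the ladder round $t^*$. From round $t^*$ on, each member of $S$ raises his bid to $p^*$ if he has not yet done so. The proposer stops exactly when $t\ge t^*$ and $Z=p^*$.

\medskip\noindent\textbf{One marked builder.}
Let $i$ be the marked builder and $b$ his standing bid. Let $C_h$ be the highest cell reported by his rivals, and write $(p,J,m)=(p_h,J_h,m_h)$. When $i$ is marked, each rival's standing bid is at most $a_{h-1}<p$. There are three states.
\begin{itemize}
\item \emph{Low:} $b<p$. The proposer continues. In the next round, $i$ bids $J$.
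\item \emph{Near miss:} $p\le b<J$ and no challenge has taken place. The proposer continues. The next round is the \emph{challenge}: $i$ bids $m$, and so does every rival with value in $[m,\delta)$.
\item \emph{Closed:} all other cases. The proposer stops. If she continues instead, $i$ raises his bid to $Z$.
\end{itemize}
If $h=L$, the first round after $i$ is marked also contains the ceiling auction. Here $P\in\{J,m,Z\}$ is the bid just prescribed for $i$, and $s$ is the number of rivals who reported $C_L$. Builder $i$ follows Lemma~\ref{lem:ceiling}, which changes his action only in the closed state. A rival with $v\ge R$ \emph{enters} by bidding $\sigma(v)$ and reporting $v$.

\medskip\noindent\textbf{Bertrand states.}
These rules take precedence in two cases. If at least two builders are marked, put $y=1$. If one builder is marked and some rival has entered, let $y$ be the highest value reported by an entrant. In both cases put $Y=\max\{y,Z\}$. The proposer stops exactly when $Z\ge\delta Y$. If she continues, marked builders raise to $Y$, and entrants with value $y$ raise to $y$. In both cases her rule amounts to stopping exactly when $Z\ge\delta$, since an entrant's bid is at least $\delta$.

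\medskip\noindent\textbf{Missing submissions.}
A builder who has ever been denied a rival's submission believes that it was a bid of $1$ by a builder of value $1$. He sends null submissions from then on. We call him \emph{silenced}. A builder who has seen everything believes that all others have too.

\subsection{Sequential rationality}

Payoffs are bounded and discounted, so it suffices to check one-round deviations where this is convenient.

\medskip\noindent\textit{Step 1: Builders when no one is marked.}
Fix a builder $i$ and his rivals' reports, with $h$, $s$, and $\theta_i$ as in Definition~\ref{def:ladder}. Reporting a cell below, equal to, or above $C_h$ and then conforming yields $\delta$ times, respectively,
\[
0,\qquad\frac{\kappa_h(v-a_{h-1})}{s+1},\qquad v-\theta_i .
\]
These functions of $v$ have increasing slopes, and consecutive ones cross at $a_{h-1}$ and $a_h$. The truthful report therefore attains their maximum $U(v)$, and $U(v)\ge(v-\theta_i)^+$. Failing to bid when due can only delay or forfeit the purchase. It thus yields at most $\delta U(v)$ after any report.

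If $i$ is ever marked, the proposer stops only in a closed state or with $Z\ge\delta$. So if he wins, he pays at least $p$. By (S1),
\[
p=a_h-\eta\ge a_h-\frac{\kappa_hw_h}{n}+\eta\ge\theta_i+\eps .
\]
His payoff is then at most $(v-\theta_i-\eps)^+\le\delta U(v)$. Hence no plan beats truthful conformity in round $0$, whatever the rivals report.

In a round $t\ge1$, a builder whose value lies in his reported cell gets at least $\delta^tU(v)$ by conforming. He gets at most $\delta^t(v-p)^+$ by becoming marked, and he gains nothing by staying passive.

\medskip\noindent\textit{Step 2: A sole marked builder with value $1$.}
Consider the low and near-miss states, measuring payoffs in units of the coming round. Let $G_0$ be the probability that no rival enters in that round. It equals $G(\delta)$ if the ceiling auction is held and $1$ otherwise. By \eqref{eq:top} and $m<\delta$, we have $G_0(1-m)\ge\eps$. Bids of at least $\delta$ yield at most $\eps$, so they are not improvements.

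In a near miss, bidding $m$ yields $G_0(1-m)$, because $i$ wins ties. Bids in $(m,\delta)$ win no more often. Let $\pi$ be the probability, given no entry, that some rival bids $m$. Considering one rival in $C_h$ and using (S2),
\[
\pi\ge\frac{F(\min\{a_h,\delta\})-F(m)}{\mu_h},\qquad\text{so}\qquad\pi(1-p)\ge2\eps\ge m-p .
\]
If $i$ leaves his bid below $m$, the state closes and the proposer stops. His payoff is then at most $G_0(1-\pi)(1-p)\le G_0(1-m)$.

In the low state, bidding $J$ yields $G_0(1-J)$. Bids in $(J,\delta)$ win no more often. A lower bid leads to a low or near-miss state and yields at most $\delta G_0(1-J)$.

In a closed state without the ceiling auction, matching $Z$ wins immediately at the lowest possible price. With the ceiling auction, bids in $(P,R)$ are worse than $P$, and Lemma~\ref{lem:ceiling} covers the rest. In a Bertrand state after entry, a standing bid of $Y$ wins immediately and a lower one loses.

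\medskip\noindent\textit{Step 3: Builders facing a marked rival.}
In a Bertrand state, the marked rival is expected to bid $Y$, which is at least the value of any other builder in the support of beliefs. No such builder can earn a positive payoff, and the prescribed submissions earn zero.

In the other states, let $j$ be a rival of the marked builder $i$. If $j$ follows the rule for a value that does not enter, he loses to $i$, who wins ties, and the game ends in that round. If $j$ enters or marks himself, the state becomes a Bertrand state. The proposer then either stops with $Z\ge\delta$ or waits for $i$ to bid $1$. Thus $j$ can profit only by winning in the coming round, with a bid of at least $\max\{\delta,Z\}$.

If $h<L$, his value is below $\delta$. If $h=L$ and the ceiling auction has passed without entry, his value is below $R\le\max\{\delta,Z\}$. In both cases he cannot profit. During the ceiling auction his problem is the one in Lemma~\ref{lem:ceiling}, with the added option of winning ties by marking himself. The proposer stops after any entry, so his report has no other effect. Part (a) of the lemma shows that the prescribed play is optimal.

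\medskip\noindent\textit{Step 4: The proposer, when she has withheld nothing.}
Withholding a submission only silences its intended recipient, and null submissions mark no one. Suppose first that no builder is marked. Whatever she does, no bid will exceed $p^*$, and no positive bid is made before $t^*$. It is therefore optimal to stop once $t\ge t^*$ and $Z=p^*$. At all other times $Z=0$, so continuing is optimal.

Now suppose that some builder is marked. Let $Z'$ be the highest bid after the next round if she forwards everything. Under the prescribed strategies she stops after that round, so continuing is worth $\delta\E[Z']$ in current units.

No other way of continuing is worth more. Silencing builders weakly lowers next round's bids. If a rival enters in that round, the highest bid is at least $\delta$, and waiting longer cannot improve on it. If no rival enters, no later bid exceeds $Z'$. Indeed, in closed states $i$ only matches the highest bid, and in Bertrand states no bid exceeds $Y$. The low state persists only if $i$ is silenced, in which case nobody raises.

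It remains to compare $Z$ with $\delta\E[Z']$.
\begin{itemize}
\item In the low state, $\delta\E[Z']\ge\delta J=p>Z$.
\item In a near miss, $\delta\E[Z']\ge\delta m=J>Z$.
\item In a Bertrand state, $Z'=Y$, so the stated rule is optimal.
\item In a closed state without the ceiling auction, $Z'=Z$.
\item In a closed state with the ceiling auction, $Z=P\ge1-\eta\ge3/4$. Stopping is optimal if $P\ge\delta$. Otherwise, Lemma~\ref{lem:ceiling}(c) and \eqref{eq:top} give $\delta\E[Z']\le\delta P+\frac{\eps}{2\eta}\,\eta\le P$.
\end{itemize}
Her prescribed action is optimal in every case, and she is indifferent about how ties are broken.

\medskip\noindent\textit{Step 5: Remaining information sets.}
A silenced builder believes that a bid of $1$ is standing, so null submissions are optimal for him. After withholding something, the proposer follows any optimal continuation strategy. One exists because she has finitely many choices in each round and payoffs are bounded and discounted. Builders who have seen everything give probability zero to these histories, so Steps 1--3 are unaffected.

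Finally, consider a builder who has seen everything but whose value lies outside the support of the belief about him. His play affects no one else's incentives, so we only need an optimal plan to exist.

If another builder is marked, he faces the one-round problem of Step 3. His payoff from a bid $x\ge\max\{\delta,Z\}$ is upper semicontinuous in $x$ when he can win ties. He can always do so, unless he is already marked along with another builder, in which case he cannot profit. So the maximum is attained.

Otherwise he is the only marked builder, or no one is marked. Among bids that leave him marked, those in $[p,J)$, $[J,m)$, or $[m,\delta)$ are weakly dominated by the lowest feasible bid in the same interval. Bids of at least $\delta$ give an upper semicontinuous payoff, because he wins ties. Apart from conforming or waiting out the one-round ceiling auction, postponing only discounts the same options. Since the challenge occurs at most once, he chooses among finitely many plans whose values are attained.

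In each case he can choose an optimal plan that never overbids. After an overbid his payoff is at most zero, which null submissions guarantee. All bids prescribed earlier are also at most the bidder's value. The strategies and beliefs therefore satisfy Definition~\ref{def:eq}, and they produce the ladder outcome. \qed

\section{Proofs for the Equilibrium Set}\label{app:folk}

\subsection{Proof of Theorem~\ref{thm:folk}}

Part (i) follows from the argument after \eqref{eq:border}, since an equilibrium is an incentive-compatible mechanism. We prove (ii).

\medskip\noindent\textit{Step 1: Discretization.}
Partition $[0,1]$ into finitely many intervals of length below $\alpha/2$, and replace $Q$ by its $F$-average on each. Since $Q$ is monotone with values in $[0,1]$, the $L^1$ error is below $\alpha/2$. The result lies in the polytope $\mathcal P$ of nonnegative, nondecreasing step functions on this grid that satisfy \eqref{eq:border} at the grid points.

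\medskip\noindent\textit{Step 2: Vertices.}
Let $Q$ now be a vertex of $\mathcal P$. Let $C_1,\dots,C_L$ be its maximal intervals of constancy, with cutoffs $a_\ell$ and values $q_1<\dots<q_L$. Define the slack
\[
D(a)=1-F(a)^n-n\int_a^1Q\,dF .
\]
On each cell, $D$ is a strictly concave function of $F(a)$ and is nonnegative at the endpoints. It is therefore positive in the interior of each cell.

Suppose that $D(a_\ell)>0$ for some $1\le\ell<L$. If $q_\ell>0$, we can move a small amount of $\int Q\,dF$ between $C_\ell$ and $C_{\ell+1}$ in either direction and remain in $\mathcal P$. If $q_\ell=0$, then $\ell=1$ and $D>0$ on $[0,a_2)$, so we can perturb $q_2$ alone in either direction. Both possibilities contradict extremality. Similarly, if $q_1>0$ and $D(0)>0$, we can perturb $q_1$ alone.

Hence $D(a_\ell)=0$ for all $\ell\ge1$, and either $q_1=0$ or $D(0)=0$. It follows that
\[
q_\ell=\bar q_\ell:=\frac{F(a_\ell)^n-F(a_{\ell-1})^n}{n\mu_\ell}\quad\text{for }\ell\ge2,\qquad q_1\in\{0,\bar q_1\}.
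\]

\medskip\noindent\textit{Step 3: Sustainability.}
Fix these cutoffs and a number $\kappa\in(0,1]$. Let $T$ be the largest integer with $\delta^{T-1}\ge\kappa$, so that $\kappa_1\to\kappa$ as $\delta\to1$. Choose $\eta>0$, independent of $\delta$, small enough for (S1) and (S3). As $\delta\to1$, the left side of (S2) tends to zero. The right side tends to
\[
(1-a_\ell+\eta)\bigl[F(a_\ell)-F(a_\ell-\eta)\bigr]>0 .
\]
So the ladder is sustainable for all $\delta$ close to $1$. Its interim allocation on $C_\ell$ is $\delta\kappa_\ell\bar q_\ell$. Taking $\kappa=1$ or $\kappa$ small, Theorem~\ref{thm:ladder} gives an equilibrium within $\alpha/2$ of the vertex for all $\delta$ close to $1$.

\medskip\noindent\textit{Step 4: Mixing.}
The step function from Step 1 is a convex combination of finitely many vertices. Let the public lottery select the corresponding equilibria with those weights. \qed

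\subsection{Proof of Corollary~\ref{cor}}

No equilibrium earns more than $\Mye$. The optimal auction gives type $0$ zero payoff, so its averaged interim allocation $Q^*\in\mathcal Q$ satisfies $\Rev(Q^*)=\Mye$. The functional \eqref{eq:rev} is linear and $L^1$-continuous. By Theorem~\ref{thm:folk}, lotteries over ladder equilibria approach $\Mye$, and the best ladder in each lottery does at least as well. This proves (i).

For (ii) and (iii), apply Step 3 with $L=1$. The price is zero, and total surplus is at most $\delta^T<\kappa$, where $\kappa>0$ is arbitrary. \qed

\subsection{Proof of Proposition~\ref{prop:rate}}

Put
\[
c_1=\frac{2n\bar f}{\underline f},\qquad
c_2=\max\Bigl\{\frac{16c_1\bar f}{\underline f},\ \frac{8}{(1-r)\underline f}\Bigr\},\qquad
\eta=c_2\eps .
\]
For small $\eps$, take $C_1=[0,r)$ and divide $[r,1]$ into cells with widths in $[c_1\eta,2c_1\eta]$. Let $T$ be the largest integer with $\delta^{T-1}\ge2n\eta/r$. Then $\eta\ge4\eps$, and (S1) and (S3) hold.

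We have $\min\{a_\ell,\delta\}-m_\ell\ge\eta-3\eps\ge\eta/4$, so the bracket in (S2) is at least $\underline f\eta/4$. For $\ell\ge2$, condition (S2) follows from $1-p_\ell\ge\eta$ and $\mu_\ell\le2\bar fc_1\eta$. For $\ell=1$, it follows from $1-p_1\ge1-r$ and $\mu_1\le1$. The ladder is thus sustainable.

Suppose that $v_{(1)}\ge r$. If $v_{(2)}\ge r$, the price is at least the left endpoint of the cell containing $v_{(2)}$, and hence at least $v_{(2)}-2c_1\eta$. Otherwise the price is
\[
r-\kappa_1r/n\ge r-2\eta/\delta\ge r-2c_1\eta .
\]
The bound holds with $K=2c_1c_2$. For regular $F$, the second-price auction with the optimal reserve earns $\Mye$ \cite{myerson}. Revenue is then at least $\delta(\Mye-K\eps)$.

Now let $n=2$, with a continuous positive joint density. Use the same strategies. Once $i$ is marked, the proposer and the value-$1$ type of $i$ condition the rival's value on $v_i=1$ and on the rival's submissions. In Appendix~\ref{app:ladder}, Step 1 holds for every profile of reports and so does not use the prior. Steps 2--4 use only this conditional distribution, and Step 5 holds for any distribution. Lemma~\ref{lem:ceiling} has $s=1$ and so needs no symmetry. Both conditional densities lie between positive constants $\underline f$ and $\bar f$, and the ladder above depends only on those constants and on $r$ and $\delta$. \qed

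\subsection{Proof of Proposition~\ref{prop:cap}}

By Definition~\ref{def:eq}, everyone believes that builder $1$'s rivals never bid above $c$. Restrict attention to histories at which they have not done so. Call $x\ge c$ \emph{decisive} if the proposer stops at every such history at which builder $1$'s standing bid exceeds $x$. The level $\max\{c,\delta\}$ is decisive, because continuing is worth at most $\delta$. Let $x^*$ be the infimum of the decisive levels. It is itself decisive.

If builder $1$'s standing bid is at most $x^*$, he never raises it to some $x>x^*$. Such a bid wins immediately, and any bid in $(x^*,x)$ wins immediately at a lower price.

Now consider a history at which his standing bid lies in $(\max\{c,\delta x^*\},x^*]$. The proposer expects no later bid above $x^*$, so she strictly prefers to stop. Hence $\max\{c,\delta x^*\}$ is decisive, which forces $x^*=c$. No bid on the equilibrium path exceeds $c$. With a single builder, the same argument applies with $c=0$. \qed

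\section{Proof of Theorem~\ref{thm:tee}}\label{app:tee}

\noindent\textit{Step 1: Upper bound.}
Fix a policy and an equilibrium. Let $x_i(v)$ be builder $i$'s reliability-weighted probability of winning at the value profile $v$. A winner is always selected, so $k\le\sum_ix_i(v)\le1$. Myerson's identity \cite{myerson} states that revenue equals $\E[\sum_i\varphi(v_i)x_i(v)]-\sum_iU_i(0)$, where $U_i(0)\ge0$ is the payoff of builder $i$'s lowest type. Since $\varphi$ is increasing,
\[
\sum_i\varphi(v_i)x_i(v)\le k\,\varphi(v_{(1)})+(1-k)\,\varphi(v_{(1)})^+ .
\]
The expectation of the right side is $k\,\FPA+(1-k)\,\Mye$.

\medskip\noindent\textit{Step 2: Attainment.}
Write $G=F^{n-1}$, $A(v)=\int_0^vG$, and $\beta(v)=v-A(v)/G(v)$, with $\beta(0)=0$. A builder with $v<r$ bids $0$ at stage $1$ and $\beta(v)$ at stage $2$. A builder with $v\ge r$ bids
\[
\gamma(v)=v-\frac{A(v)-(1-k)A(r)}{G(v)}
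\]
at both stages. The function $\gamma$ is strictly increasing, with $\gamma(r)=\rho>0$. So the highest value wins, at stage $1$ if it is at least $r$ and at stage $2$ otherwise.

Let $Q(z)=kG(z)$ for $z<r$ and $Q(z)=G(z)$ for $z\ge r$. Type $v$ who imitates type $z$ earns
\[
Q(z)(v-z)+\int_0^zQ .
\]
Since $Q$ is nondecreasing, this is maximized at $z=v$.

A stage-$1$ bid of at least $\rho$ ends the game, and it either imitates some $z\ge r$ or is worse than $\gamma(1)$. A stage-$1$ bid $x<\rho$ matters only if all rivals have values below $r$, and then only as a floor at stage $2$. Fast builders learn exactly this event from continuation, and slow builders' stage-$2$ bids matter only on it. For both kinds, $\max\{x,\beta(\min\{v,r\})\}$ is an optimal stage-$2$ bid. It earns no more than imitating a type below $r$, or the limit of such imitations.

The strategies therefore form a perfect Bayesian equilibrium for every latency profile. Type $0$ earns zero, and the inequality in Step 1 holds with equality. \qed

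\end{document}
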